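\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\amaj}{amaj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bbN}{{\mathbb N}}

\begin{document}

\title{Mahonian pairs and successive ranks\\ over larger alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Savage showed that Foata's map turns ballot sequences on two letters into partitions whose successive ranks all have the same sign. They also used it to explain a bijection from these partitions to partitions with no part equal to $1$. We extend both results to $k$ letters, for every $k$. Partitions are replaced by tuples $(\la^{(2)},\ldots,\la^{(k)})$, for which we define successive ranks and a Durfee number. Our main theorem is an explicit size-preserving bijection on tuples which converts lower bounds on the ranks into conditions on the multiplicities of small parts. One map works for all bounds at once. In particular, it sends the tuples with positive ranks onto those whose $j$th component has no part less than $j$. As consequences we obtain infinite Mahonian pairs for ballot sequences on any alphabet, and a bijective extension to all $k$ of the one-sided Andrews--Bressoud theorem. The involution principle is not used.
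\end{abstract}

\section{Introduction}

We begin with the statistics on words and partitions which appear in our results. Let $\bbN$ be the nonnegative integers. Fix $k\ge2$, and let $A^*$ be the set of words on $A=\{1,\ldots,k\}$, with $\ep$ the empty word. A word $w$ has length $l(w)$ and \emph{content} $m(w)=(m_1(w),\ldots,m_k(w))$, where $m_j(w)$ counts the copies of $j$. Exponents indicate repeated letters. For $w=w_1\ldots w_n$ put
$$
\Des w=\{i\ :\ w_i>w_{i+1}\}\quad\mbox{and}\quad \Asc w=\{i\ :\ w_i<w_{i+1}\}.
$$
The sizes of these sets are $\des w$ and $\asc w$, and their sums are $\maj w$ and $\amaj w$. The number of pairs $i<j$ with $w_i>w_j$ is $\inv w$. For $2\le j\le k$, the \emph{$j$th excess} of $w$ is
$$
e_j(w)=\max\{m_j(u)-m_{j-1}(u)\ :\ \mbox{$u$ a prefix of $w$, possibly empty}\}.
$$
So $w$ is a \emph{ballot sequence} when all of its excesses are zero.

Let $P$ be the set of integer partitions. A partition $\la$ has size $|\la|$, number of parts $l(\la)$, and conjugate $\la'$. Its \emph{successive ranks} are the numbers $\la_i-\la_i'$ for those $i$ with $\la_i\ge i$. The size of a tuple of partitions is the sum of the sizes of its components. We write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$.

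MacMahon~\cite{mac} proved that $\maj$ and $\inv$ are equidistributed on words of given content, and Foata~\cite{foa} found a bijection $\phi$ with $\maj v=\inv\phi(v)$. Sagan and Savage~\cite{ss} call $(S,T)$ a \emph{Mahonian pair} if some bijection from $S$ to $T$ carries $\maj$ to $\inv$. Their main examples come from ballot sequences on two letters. They show that, up to conjugation, $\phi$ sends these to partitions with all ranks positive \cite[Theorems 3.1 and 5.3]{ss}. Such partitions are equinumerous with partitions having no part $1$ \cite{and2,er}. Sagan and Savage prove that the bijection of Corteel, Savage, and Venkatraman~\cite{csv} for this identity corresponds under $\phi$ to a map built from the Greene--Kleitman chain decomposition \cite[Theorem 5.5]{ss}.

The strongest subsequent result we know is due to Corteel, Elizalde, and Savage~\cite{ces}. They use the same tools to prove bijectively, with refinements, that partitions with all ranks at least $1-\ell$ are equinumerous with partitions having no part $\ell+1$. This is the one-sided case of a theorem of Andrews~\cite{and1} and Bressoud~\cite{bre}. All of this work concerns two letters, and \cite[Section 6.2]{ss} asks for results on larger alphabets. The pairs of pattern classes found in~\cite{ddjss} are one response, but they do not involve ballot sequences.

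Here we treat ballot sequences for every $k$. Our main result, Theorem~\ref{main}, is a bijection on $(k-1)$-tuples of partitions which controls all $k-1$ excesses simultaneously. One consequence can be stated at once. The ballot sequences ending in $a1$ with $a>1$ form a Mahonian pair with the nonempty words which do not begin with $1$ and in which each letter $j>1$ is followed by at least $j$ smaller letters. The infinite products that appear can also be obtained as limits of the $q$-hook length formula, so we do not claim them as new. Our contribution is the bijections and the statistics they preserve.

In the next section we describe a map $\Phi$ which carries $\maj$ to $\inv$ and equals $\phi$ on binary words. Section~\ref{bs} defines the ranks of a tuple and finds the image of the ballot sequences under $\Phi$. In Section~\ref{da} we trade descents for ascents, so that tableau insertion can be applied. Section~\ref{imp} contains the main theorem and its consequences, and we end with some remarks and open problems.

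\section{An insertion bijection}

We will build a word by inserting its letters in increasing order. This method is classical; see MacMahon~\cite{mac}, Carlitz~\cite{car}, and, for multisets, Wilson~\cite{wil}. We give a proof because we need explicit coordinates.

Let $u$ be a word of length $L$ whose letters are less than $j$, and put $D=\Des u$ and $d=|D|$. For $0\le a\le L$, \emph{gap} $a$ is the space with $a$ letters of $u$ on its left. Suppose $v$ is obtained by placing $m$ copies of $j$ in the gaps. Call gap $a$ \emph{new} if $a<L$, $a\notin D$, and it receives at least one $j$. Let there be $c$ new gaps, and list them together with the elements of $D$ as $a_1<\cdots<a_{d+c}$. Let $b_s$ be the number of $j$'s in gaps $0,\ldots,a_s$, and let $n_s$ be the number of new gaps among $a_1,\ldots,a_s$. Then
\begin{equation}\label{desv}
\Des v=\{a_s+b_s\ :\ 1\le s\le d+c\}.
\end{equation}
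Label the elements of $\bbN\setminus D$ with $0,1,2,\ldots$ in increasing order, and let $x_1>\cdots>x_c$ be the labels of the new gaps. Define $\la$ by
\begin{equation}\label{coords}
\la_i=x_i+d+i\quad(1\le i\le c),\qquad
\la'_{d+c+1-s}=c+b_s-n_s\quad(1\le s\le d+c),
\end{equation}
with no boxes outside these rows and columns.

\begin{lem}\label{ins}
For fixed $u$ and $m$, the map $v\mapsto\la$ is a bijection onto the partitions with at most $m$ parts, each at most $L$. Furthermore,
\begin{enumerate}
\item[\rm(i)] $\des v=d+c$, and $c$ is the number of $i$ with $\la_i\ge d+i$,
\item[\rm(ii)] $\maj v=\maj u+|\la|$, and
\item[\rm(iii)] $l(\la)=m$ if and only if gap $L$ receives no $j$.
\end{enumerate}
\end{lem}
\begin{proof}
The word $v$ is determined by the $x_i$ and the $b_s$. The only constraints on these numbers are
$$
L-d>x_1>\cdots>x_c\ge0\quad\mbox{and}\quad 0\le b_1-n_1\le\cdots\le b_{d+c}-n_{d+c}\le m-c.
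$$
They say that $\la$ consists of a $c\times(d+c)$ rectangle, a partition to its right fitting in $c\times(L-d-c)$, and a partition below it fitting in $(m-c)\times(d+c)$. A partition fitting in $m\times L$ has exactly one such decomposition, with $c$ as in (i). This proves bijectivity and (i).

By~\eqref{desv}, $\maj v-\maj u$ is the sum of the new gaps plus $\sum_s b_s$. Consider the $cd$ pairs $(p,a)$ with $p\in D$ and $a$ new. The sum of the new gaps is $\sum_i x_i$ plus the number of pairs with $p<a$. Also, $\sum_s n_s$ is $\binom{c+1}{2}$ plus the number of pairs with $p>a$. Hence
$$
\maj v-\maj u=\sum_i x_i+\sum_s(b_s-n_s)+cd+\binom{c+1}{2}=|\la|.
$$
Finally, \eqref{coords} shows that $l(\la)$ is the number of $j$'s outside gap $L$, which gives (iii).
\end{proof}

For $v\in A^*$, let $v^{(j)}$ be the subword of letters at most $j$. Applying the lemma to each passage from $v^{(j-1)}$ to $v^{(j)}$ gives a tuple
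$$
\La(v)=(\la^{(2)},\ldots,\la^{(k)}).
$$
On words of content $(m_1,\ldots,m_k)$, the map $\La$ is a bijection onto the tuples in which $\la^{(j)}$ fits in $m_j\times(m_1+\cdots+m_{j-1})$. There is a simpler bijection $I$ between the same two sets: the $j$th partition of $I(w)$ records, for each $j$ in $w$, the number of smaller letters to its right. Define $\Phi(v)$ to be the rearrangement $w$ of $v$ with $I(w)=\La(v)$.

Given a tuple $\bla=(\la^{(2)},\ldots,\la^{(k)})$, put $d_1=0$ and
$$
d_j=d_{j-1}+|\{i\ge1\ :\ \la^{(j)}_i\ge d_{j-1}+i\}|.
$$
We call $d(\bla)=d_k$ the \emph{Durfee number} of $\bla$. It is the side of the Durfee square when $k=2$, and it is a relative of Skandera's statistic on permutations~\cite{ska}.

\begin{prop}\label{Phi}
The map $\Phi$ is a content-preserving bijection on $A^*$ with
$$
\maj v=|\La(v)|=\inv\Phi(v)\quad\mbox{and}\quad \des v=d(\La(v)).
$$
It agrees with $\phi$ on $\{1,2\}^*$.
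\end{prop}
\begin{proof}
Everything but the last sentence follows from Lemma~\ref{ins} and $\inv w=|I(w)|$. If $v=1^{r_0}2^{s_0}\ldots1^{r_c}2^{s_c}$ has $c$ descents, then~\eqref{coords} reads
$$
\la_i=r_0+\cdots+r_{c-i}+i,\qquad \la_i'=s_0+\cdots+s_{c-i}+i-1\qquad(1\le i\le c).
$$
These are the values found for $\phi(v)$ in the proof of \cite[Theorem 3.1]{ss}, where the partition of a word is the conjugate of ours.
\end{proof}

For example, take $k=3$ and $v=233121$. Passing from $11$ to $2121$ gives $(a_1,a_2)=(0,1)$ and $(b_1,b_2)=(1,2)$, with both gaps new. Passing from $2121$ to $v$ gives $(a_1,a_2)=(1,3)$ and $(b_1,b_2)=(2,2)$, with neither gap new. So $\La(v)=((2,2),(2,2))$ and $\Phi(v)=223311$.

To encode arbitrary tuples, let $W$ consist of $\ep$ and all words ending in $a1$ with $a>1$. Let $W'$ consist of $\ep$ and all words which end, but do not begin, with $1$.

\begin{lem}\label{stable}
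The maps $\La:W\to P^{k-1}$ and $I:W'\to P^{k-1}$ are bijections. If $v\in W$ and $\La(v)=\bla$, then $l(\la^{(j)})=m_j(v)$ for $2\le j\le k$.
\end{lem}
\begin{proof}
By Lemma~\ref{ins}(iii), a word containing a $1$ ends in $1$ exactly when $l(\la^{(j)})=m_j$ for all $j\ge2$. Appending $1$ to a word which is empty or ends in $1$ changes none of the $a_s$ or $b_s$, and so does not change $\La$. Every tuple fits in the required rectangles if $m_j=l(\la^{(j)})$ and $m_1$ is large. It therefore comes from a word ending in $1$, which is unique up to the length of its final run of ones. Each such family corresponds to exactly one word of $W$, with $\ep$ representing the words $1^m$. The argument for $I$ is the same, using the initial run.
\end{proof}

\section{Ballot sequences}\label{bs}

We now define ranks by solving~\eqref{coords}. Fix a content $(m_1,\ldots,m_k)$ and a tuple $\bla$ fitting in the corresponding rectangles. Start with $D_1=\emptyset$ and $J_1=\{1,\ldots,m_1\}$. For $j=2,\ldots,k$ in turn, write $\la=\la^{(j)}$, $d=d_{j-1}$, and $c=d_j-d_{j-1}$, and do the following.
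\begin{enumerate}
\item[R1] Declare new the elements of $\bbN\setminus D_{j-1}$ with labels $\la_i-d-i$ for $1\le i\le c$. Merge them with $D_{j-1}$ to get $a_1<\cdots<a_{d+c}$, and define $n_s$ as before.
\item[R2] Put $b_s=\la'_{d+c+1-s}-c+n_s$. The \emph{$j$-ranks} are the numbers
$$
r^{(j)}_s=|J_{j-1}\cap\{1,\ldots,a_s\}|-b_s+1\qquad(1\le s\le d+c).
$$
\item[R3] Put $D_j=\{a_s+b_s : 1\le s\le d+c\}$ and $J_j=\{a_s+i : 1\le s\le d+c+1,\ b_{s-1}<i\le b_s\}$, where $b_0=0$, $b_{d+c+1}=m_j$, and $a_{d+c+1}=m_1+\cdots+m_{j-1}$.
\end{enumerate}
For $j=2$ and $i=c+1-s$ we have $a_s=\la_i-i$ and $b_s=\la_i'-i+1$. So the $2$-ranks are the usual successive ranks of $\la^{(2)}$. In our example the $2$-ranks are $0,0$, then $J_2=\{1,3\}$, and the $3$-ranks are $0,1$.

The ranks of a word $w$ are those of $I(w)$, computed with the content of $w$. For a tuple given without a content, we take $m_j=l(\la^{(j)})$ for $j\ge2$ and any sufficiently large $m_1$; the choice does not affect the ranks. Let $\rho_j$ of a word or tuple be the least $a\in\bbN$ such that all of its $j$-ranks are at least $1-a$.

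\begin{thm}\label{ranks}
For $v\in A^*$ and $2\le j\le k$,
$$
e_j(v)=\max\{\rho_j(\Phi(v)),\ m_j(v)-m_{j-1}(v)\}.
$$
Thus, for $m_1\ge\cdots\ge m_k$, the map $\Phi$ sends the ballot sequences of content $(m_1,\ldots,m_k)$ onto the words of that content whose ranks are all positive. If $v\in W$, then $e_j(v)=\rho_j(\La(v))$.
\end{thm}
\begin{proof}
By~\eqref{desv}, \eqref{coords}, and induction on $j$, we have $D_j=\Des v^{(j)}$, and $J_j$ is the set of positions of $j$ in $v^{(j)}$. So the prefix of $v^{(j)}$ ending at its $s$th descent has $m_j-m_{j-1}=1-r_s^{(j)}$. Now $e_j(v)=e_j(v^{(j)})$, and this maximum is attained either by the empty prefix or at the end of a run of $j$'s. Such a run ends at a descent or at the end of $v^{(j)}$. The second case cannot occur when $v\in W$.
\end{proof}

For $k=2$ this contains \cite[Theorem 3.1]{ss}. Combining it with MacMahon's formula~\cite{mac} for the distribution of $\maj$ on ballot sequences with $n$ copies of each letter gives the following.

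\begin{cor}
Summing over the tuples with $\la^{(j)}$ fitting in $n\times(j-1)n$ whose ranks for the content $(n,\ldots,n)$ are all positive, we have
$$
\sum_{\bla}q^{|\bla|}=(q;q)_{kn}\prod_{i=0}^{k-1}\frac{(q;q)_i}{(q;q)_{n+i}}.
$$
\end{cor}

\section{From descents to ascents}\label{da}

\subsection{Reversing the alphabet}

Tableau insertion keeps track of the ascents of a ballot sequence, whereas we need its descents. On two letters these alternate, but in general a bijection is required. Sulanke~\cite{sul} and Elizalde~\cite{eli} gave bijections relating their numbers on rectangular tableaux. We follow Elizalde's plan of changing the order of the alphabet in small steps, and our swap is a variant of his map $F_{rs}$. We need to follow $\maj$ as well, and to allow words which are not ballot sequences.

Let $X_n$ be the set of words of content $(n,\ldots,n)$ in which the last $j-1$ precedes the last $j$ for $2\le j\le k$. Call two words \emph{equivalent} if they have the same subword on $\{j-1,j\}$ for every $j$. Equivalent words have the same excesses, and $X_n$ is a union of equivalence classes.

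\begin{lem}\label{tau}
There is an explicit bijection $\tau:X_n\to X_n$ such that $\tau(w)$ is equivalent to $w$,
$$
\amaj\tau(w)=\maj w+n\binom k2,\quad\mbox{and}\quad \asc\tau(w)=\des w+\delta
$$
for some $\delta$ with $0\le\delta\le k-1$. If $w$ is a ballot sequence, then $\delta=k-1$.
\end{lem}
\begin{proof}
Descents can be computed with respect to any total order $\prec$ on $A$. We use two ways of changing the order.

\emph{Swaps.} Suppose $a\prec b$ are adjacent in the order and $|a-b|\ge2$. Interchange them in the order, and alter each maximal factor of $w$ on $\{a,b\}$ as follows. Cut it before and after each occurrence of $ba$, so that the other pieces have the form $a^pb^r$. Then reverse every piece in place.

Of any two adjacent pieces, one is now $ab$. So the occurrences of $ab$ in the new factor are exactly where those of $ba$ used to be. Any other letter compares in the same way with $a$ as with $b$. Hence the descent set of the new word in the new order equals that of $w$ in the old order. The same construction with $a$ and $b$ exchanged is the inverse. No set $\{j-1,j\}$ contains both $a$ and $b$, so the new word is equivalent to $w$.

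\emph{Rotations.} Suppose $1,\ldots,s$ are the $s$ lowest letters in the order, where $s<k$. Move them as a block to the top, and leave $w$ unchanged. Let $\chi_i$ be $1$ if $w_i\le s$ and $0$ otherwise. The indicator that $i$ is a descent increases by $\chi_i-\chi_{i+1}$. A word of $X_n$ ends in $k$, so $\chi_{kn}=0$. Therefore $\des$ increases by $\chi_1$, and $\maj$ increases by
$$
\sum_{i=1}^{kn-1}i(\chi_i-\chi_{i+1})=\sum_{i=1}^{kn}\chi_i=sn.
$$

Let $O_s$ be the order $s\prec s-1\prec\cdots\prec1\prec s+1\prec\cdots\prec k$. A rotation turns it into $s+1\prec\cdots\prec k\prec s\prec\cdots\prec1$. Swapping each of $s,s-1,\ldots,1$ in turn past $k,k-1,\ldots,s+2$ then gives $O_{s+1}$. Let $\tau$ be the composite of these steps for $s=1,\ldots,k-1$. Since $O_1$ is the usual order and $O_k$ is its reverse, the two formulas follow. If $w$ is a ballot sequence, then every equivalent word begins with $1$, so $\chi_1=1$ at each rotation.
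\end{proof}

\subsection{Framed words}

An \emph{array} is a family $g=(g_{i,j})_{1\le i<j\le k}$ of nonnegative integers. Let $h(g)$ be the largest $j$ with $g_{1,j}>0$, or $1$ if there is none. Also put
$$
\|g\|=\sum_{i<j}(j-i)g_{i,j},\qquad \kappa(g)=\sum_{i<k}g_{i,k},\qquad
\eta_j(g)=\max_{1\le s<j}\Big(\sum_{i\le s}g_{i,j}-\sum_{i<s}g_{i,j-1}\Big)
$$
for $2\le j\le k$. Taking $s=1$ shows that $\eta_j(g)\ge0$. For a word $z$, put $\|z\|=\sum_i(z_i-1)$.

A \emph{framed word} is a pair $(z,g)$ such that $z\in A^*$ is empty or ends in a letter less than $h(g)$. Writing $z\,h(g)$ for $z$ followed by the letter $h(g)$, define
\begin{align*}
\wt(z,g)&=\amaj(z\,h(g))+\|z\|+\|g\|,\\
e_j(z,g)&=\max\{e_j(z),\ m_j(z)-m_{j-1}(z)+\eta_j(g)\}.
\end{align*}

\begin{prop}\label{frame}
There is an explicit bijection $v\mapsto(z,g)$ from $W$ to the set of framed words such that
\begin{enumerate}
\item[\rm(i)] $\maj v=\wt(z,g)$,
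\item[\rm(ii)] $e_j(v)=e_j(z,g)$ for $2\le j\le k$,
\item[\rm(iii)] $m_k(v)=m_k(z)+\kappa(g)$, and
\item[\rm(iv)] $\des v-k+1\le\asc(z\,h(g))\le\des v$, with equality on the right if $v$ is a ballot sequence.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $N\ge0$ and let $n=N+1$. We identify the objects of weight $N$ on each side with words of $X_n$, and then apply $\tau$.

Take $v\in W$ with $\maj v=N$. Write $v=u1$, or put $u=\ep$ if $v=\ep$, so that $l(u)\le N$. Let $w$ be $u$ followed by the weakly increasing word which brings the content to $(n,\ldots,n)$. This tail contains every letter, so $w\in X_n$ and $\Des w=\Des v$. Each $w\in X_n$ with $\maj w=N$ arises exactly once, since $u$ must be its prefix through the last descent. Along the tail, $m_j-m_{j-1}$ first decreases and then increases to $0$. So $e_j(w)=e_j(u)=e_j(v)$. Also, $m_k(v)$ is the number of $k$'s before the last $k-1$ in $w$.

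Next take a framed word of weight $N$, and form
$$
w'=zR_1R_2\ldots R_k,\qquad R_s=k^{g_{s,k}}\ldots(s+1)^{g_{s,s+1}}s^{\,\ast},
$$
where the exponents $\ast$ are chosen to make the content $(n,\ldots,n)$. They are positive. Indeed, $z$ has at most $l(z)\le N$ ones, and a letter $j>1$ occurs at most $\|z\|+\|g\|\le N$ times before $R_j$. Thus $w'\in X_n$, and its last $s$ is at the end of $R_s$, say in position $p_s$. The ascents of $w'$ are those of $z\,h(g)$ together with $p_1,\ldots,p_{k-1}$. Now $p_s-sn$ counts the letters greater than $s$ in $zR_1\ldots R_s$. Summing over $s<k$ gives $\|z\|+\|g\|$, whence
\begin{equation}\label{amaj}
\amaj w'=N+n\binom k2.
\end{equation}

Conversely, let $w'\in X_n$ satisfy~\eqref{amaj}, and let $p_s$ be the position of its last $s$. All later letters exceed $s$. So $p_s\ge sn$, and $p_s$ is an ascent for $s<k$. The remaining ascents therefore sum to at most $N<p_1$. Let $z$ be the prefix through the last of them, or $\ep$ if there are none. Cutting the rest of $w'$ after each $p_s$ gives weakly decreasing words $R_s$ ending in $s$. So $w'$ comes from a unique framed word, and the computation above shows that its weight is $N$.

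For $s<j$, the largest value of $m_j-m_{j-1}$ on a prefix which contains $zR_1\ldots R_{s-1}$ and is contained in $zR_1\ldots R_s$ is
$$
m_j(z)-m_{j-1}(z)+\sum_{i\le s}g_{i,j}-\sum_{i<s}g_{i,j-1},
$$
because the $j$'s of $R_s$ precede its $(j-1)$'s. After $R_{j-1}$ the value is at most $0$. Hence $e_j(w')=e_j(z,g)$. Finally, $w'$ has $m_k(z)+\kappa(g)$ copies of $k$ before its last $k-1$. Setting $w'=\tau(w)$, all four claims follow from Lemma~\ref{tau}.
\end{proof}

For $v=233121$ we have $n=9$ and $w=23312\,1^82^73^7$. The only swap is that of $3$ and $1$, and it gives $w'=21332\,1^82^73^7$. So $z=21$ and $(g_{1,2},g_{1,3},g_{2,3})=(1,2,0)$.

\section{Infinite Mahonian pairs}\label{imp}

\subsection{Column insertion}

A \emph{shape} is a sequence of integers $\al=(\al_1\ge\cdots\ge\al_k\ge0)$, and a \emph{tableau} is a semistandard Young tableau with entries in $A$. We need three standard facts \cite[Sections 1.1, 2.1, and A.2]{ful}.
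\begin{enumerate}
\item[C1] Tableaux have an associative product. One finds $T\cdot U$ by row-inserting the reading word of $U$ into $T$, and $a\cdot T$ by column-inserting the letter $a$ into $T$.
\item[C2] Column insertion is a bijection from pairs $(a,T)$ to tableaux with a marked corner, namely the new box.
\item[C3] If $a$ and then $b$ are column-inserted, then the second new box is in a strictly lower row than the first if and only if $a<b$.
\end{enumerate}

Say that an array $g$ \emph{fits} $\al$ if $\eta_j(g)\le\al_{j-1}-\al_j$ for $2\le j\le k$. In that case, let $T(\al,g)$ be the filling of $\al$ in which, for $0\le s<k$, the entries at most $k-s$ occupy the partition
$$
\al^s=(\al_j+g_{1,j}+\cdots+g_{s,j})_{s<j\le k}.
$$
For $1\le p\le k$, let $\omega_p=(1^p,0^{k-p})$, and let $C_p$ be the column with entries $k-p+1,\ldots,k$.

\begin{lem}\label{GT}
The map $g\mapsto T(\al,g)$ is a bijection from the arrays fitting $\al$ to the tableaux of shape $\al$. It has the following properties.
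\begin{enumerate}
\item[\rm(i)] The sum of $k-a$ over the entries $a$ is $\sum_j(j-1)\al_j+\|g\|$, and the number of ones is $\al_k+\kappa(g)$.
\item[\rm(ii)] Column-inserting $k$ into $T(\al,g)$ creates a box in row $h(g)$.
\item[\rm(iii)] $T(\al+\omega_p,g)=T(\al,g)\cdot C_p$.
\end{enumerate}
\end{lem}
\begin{proof}
A tableau is the same as a sequence $\al=\al^0,\al^1,\ldots,\al^{k-1}$ of interlacing partitions. Interlacing means that, for $1\le s<j$, the part of $\al^s$ indexed by $j$ lies weakly between the parts of $\al^{s-1}$ indexed by $j$ and $j-1$. The lower bounds say that $g_{s,j}\ge0$, and the upper bounds say that $g$ fits $\al$.

(i) The two quantities are $|\al^1|+\cdots+|\al^{k-1}|$ and $|\al^{k-1}|$.

(ii) The inserted $k$ passes through the columns containing $k$ and stops at the bottom of the first column which does not, possibly an empty one. Every column of height $k$ contains $k$. For $2\le j\le k$, exactly $g_{1,j}$ columns of height $j-1$ do not.

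(iii) Adding $\omega_p$ to $\al$ adds one to the first $p-s$ parts of $\al^s$ for each $s<p$. So it adds an entry $k-p+r$ to row $r$ for each $r\le p$. Row-inserting $k,k-1,\ldots,k-p+1$ has the same effect, by induction on $p$. Indeed, the last letter $k-p+1$ bumps a copy of $k-p+2$ from row $1$, which bumps a copy of $k-p+3$ from row $2$, and so on until a $k$ comes to rest in row $p$.
\end{proof}

We now insert a word into a tableau of arbitrary shape. For a fixed shape this is a special case of the skew correspondence of Sagan and Stanley~\cite{sst}. Part (iii) lets us forget the shape, much as in the tableau model for the crystal $B(\infty)$ \cite{hl}.

\begin{prop}\label{rsk}
There is an explicit bijection $(f,x)\mapsto(z,g)$ from the pairs with $f$ an array and $x\in W$ to the framed words, such that
\begin{enumerate}
\item[\rm(i)] $\wt(z,g)=\maj x+\|x\|+\|f\|$,
\item[\rm(ii)] $e_j(z,g)=\eta_j(f)$ for $2\le j\le k$,
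\item[\rm(iii)] $m_k(z)+\kappa(g)=m_k(x)+\kappa(f)$, and
\item[\rm(iv)] $\asc(z\,h(g))=\des x$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $x=u1$, or put $u=\ep$ if $x=\ep$. Thus $u=u_1\ldots u_L$ is an arbitrary word not ending in $1$. Let $y_i=k+1-u_i$. Choose a shape $\al$ which $f$ fits, and column-insert $y_1,\ldots,y_L$ in this order into $T(\al,f)$. Let $z_i$ be the row of the $i$th new box, and define $g$ by writing the final tableau as $T(\al+m(z),g)$.

The pair $(z,g)$ does not depend on $\al$. By C1 and Lemma~\ref{GT}(iii), replacing $\al$ by $\al+\omega_p$ multiplies every intermediate tableau on the right by $C_p$. This adds $\omega_p$ to its shape and leaves its array alone, so $z$ and $g$ are unchanged. Any two choices $\al$ and $\beta$ are both connected to $\al+\beta$ by such steps.

By C3 and Lemma~\ref{GT}(ii),
\begin{equation}\label{ascdes}
\Asc(z\,h(g))=\Asc(y_1\ldots y_Lk)=\Des(u1).
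\end{equation}
This holds for every $u\in A^*$. It shows that $(z,g)$ is framed exactly when $u$ does not end in $1$, and it gives (iv).

Now fix $\al$. By C2, insertion is a bijection from the pairs $(f,u)$ with $f$ fitting $\al$ and $u\in A^*$ onto the pairs $(z,g)$ satisfying two conditions. First, $\al+m(z')$ is a shape for every prefix $z'$ of $z$. Second, $g$ fits $\al+m(z)$. Together they say that $e_j(z,g)\le\al_{j-1}-\al_j$ for all $j$. So, for every $\al$, our map restricts to a bijection
$$
\{(f,x)\ :\ \eta_j(f)\le\al_{j-1}-\al_j\mbox{ for all $j$}\}\ \longrightarrow\
\{\mbox{framed }(z,g)\ :\ e_j(z,g)\le\al_{j-1}-\al_j\mbox{ for all $j$}\}.
$$
Taking the differences $\al_{j-1}-\al_j$ large shows that the whole map is a bijection. Hence $(f,x)$ lies in the left-hand set exactly when its image lies in the right-hand set. The differences can be any nonnegative integers, so (ii) follows.

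Finally, compare the first and last tableaux using Lemma~\ref{GT}(i). Since $\sum_i(k-y_i)=\|x\|$ and $\sum_j(j-1)m_j(z)=\|z\|$, we get $\|z\|+\|g\|=\|x\|+\|f\|$. With~\eqref{ascdes} this proves (i). Counting ones proves (iii).
\end{proof}

\subsection{The main bijection}

Consider a tuple $\bmu=(\mu^{(2)},\ldots,\mu^{(k)})$. Call a part of $\mu^{(j)}$ \emph{small} if it is less than $j$. Let $\nu^{(j)}$ be the partition formed by these parts, with $\nu^{(1)}$ empty, and put
$$
\sigma_j(\bmu)=\max_{p\ge1}\big((\nu^{(j)})'_p-(\nu^{(j-1)})'_p\big).
$$
Thus $\sigma_2(\bmu)$ is the number of ones in $\mu^{(2)}$. By induction on $j$, all of the $\sigma_j$ vanish exactly when there are no small parts. Let $\tilde\bmu$ be obtained by deleting the first $j-1$ columns of each $\mu^{(j)}$.

\begin{thm}\label{main}
For every $k\ge2$ there is an explicit bijection $\Theta:P^{k-1}\to P^{k-1}$ such that, if $\bmu=\Theta(\bla)$, then
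\begin{enumerate}
\item[\rm(i)] $|\bmu|=|\bla|$,
\item[\rm(ii)] $\sigma_j(\bmu)=\rho_j(\bla)$ for $2\le j\le k$,
\item[\rm(iii)] $l(\mu^{(k)})=l(\la^{(k)})$, and
\item[\rm(iv)] $d(\bla)-k+1\le d(\tilde\bmu)\le d(\bla)$, with equality on the right if all ranks of $\bla$ are positive.
\end{enumerate}
In particular, $\Theta$ maps the tuples with all ranks positive onto the tuples with no small parts.
\end{thm}
\begin{proof}
We define $\Theta$ as the composite
$$
\bla\ \longmapsto\ v\ \longmapsto\ (z,g)\ \longmapsto\ (f,x)\ \longmapsto\ \bmu.
$$
The first three arrows come from Lemma~\ref{stable}, Proposition~\ref{frame}, and Proposition~\ref{rsk}. For the last, let $\bmu$ be the tuple with $\tilde\bmu=\La(x)$ in which $\mu^{(j)}$ has $f_{i,j}$ parts equal to $j-i$ for each $i<j$. By Lemma~\ref{stable} this arrow is a bijection, and $\mu^{(j)}$ has $m_j(x)$ parts which are not small. It follows that
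$$
|\bmu|=\maj x+\|x\|+\|f\|,\qquad l(\mu^{(k)})=m_k(x)+\kappa(f),\qquad d(\tilde\bmu)=\des x.
$$
For $1\le s<j$ and $p=j-s$ we have
$$
(\nu^{(j)})'_p=\sum_{i\le s}f_{i,j}\quad\mbox{and}\quad(\nu^{(j-1)})'_p=\sum_{i<s}f_{i,j-1},
$$
while both column lengths vanish for $p\ge j$. So $\sigma_j(\bmu)=\eta_j(f)$.

At the other end, Proposition~\ref{Phi}, Lemma~\ref{stable}, and Theorem~\ref{ranks} give $|\bla|=\maj v$, $\rho_j(\bla)=e_j(v)$, $l(\la^{(k)})=m_k(v)$, and $d(\bla)=\des v$. Each of (i)--(iv) now follows from the parts with the same number in Propositions~\ref{frame} and~\ref{rsk}.
\end{proof}

To finish our example, take $\al=(2,1,0)$, $f_{1,2}=f_{1,3}=f_{2,3}=1$, and $x=221$. Then $y=22$, and the insertions are
$$
T(\al,f)=\begin{array}{cc}1&1\\2\end{array}\quad\longrightarrow\quad
\begin{array}{cc}1&1\\2&2\end{array}\quad\longrightarrow\quad
\begin{array}{ccc}1&1&2\\2&2\end{array}.
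$$
This yields the framed word found in Section~\ref{da}. Since $\La(221)=((1,1),\emptyset)$, we obtain
$$
\Theta\big((2,2),(2,2)\big)=\big((2,2,1),(2,1)\big).
$$
Here $\rho_2=\rho_3=1$ on the left and $\sigma_2=\sigma_3=1$ on the right.

Let $B$ be the set of ballot sequences in $W$. Let $V$ be the set of words which do not begin with $1$ and in which every letter $j>1$ has at least $j$ smaller letters to its right.

\begin{cor}\label{pair}
The map $I^{-1}\circ\Theta\circ\La$ is a bijection from $B$ to $V$ carrying $\maj$ to $\inv$, so $(B,V)$ is a Mahonian pair. Moreover,
$$
\sum_{v\in B}q^{\maj v}t^{\des v}
=\sum_{0=d_1\le d_2\le\cdots\le d_k}t^{d_k}\prod_{j=2}^k
\frac{q^{(d_j-d_{j-1})(d_j+j-1)}}{(q;q)_{d_j-d_{j-1}}\,(q^j;q)_{d_j}},
$$
and at $t=1$ this equals $\prod_{j=2}^k1/(q^j;q)_\infty$.
\end{cor}
\begin{proof}
The set $V$ consists of the $w\in W'$ such that $I(w)$ has no small parts. So Theorem~\ref{main} gives the bijection and the product. For the sum, classify the tuples $\bmu$ with no small parts by the numbers $d_j$ of $\tilde\bmu$. Then $\mu^{(j)}$ consists of a $(d_j-d_{j-1})\times(d_j+j-1)$ rectangle, a partition with at most $d_j-d_{j-1}$ parts to its right, and a partition with parts between $j$ and $d_j+j-1$ below it.
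\end{proof}

The alphabet need not be bounded. By Theorem~\ref{main}(iii), $v$ contains $k$ exactly when $\mu^{(k)}$ is nonempty. So we may apply the map with $k$ equal to the largest letter of $v$. For $N>0$, this matches the ballot sequences of positive integers which have major index $N$ and end in $a1$ with $a>1$, with the partitions of $N$ in which a part $i$ may have any of the colors $2,\ldots,i$.

\subsection{Forbidden parts}

To reach a statement of Andrews--Bressoud type for arbitrary bounds, we use Krattenthaler's proof of the hook-content formula, which also avoids the involution principle. Write $h_{r,s}$ for the hook length of box $(r,s)$.

\begin{thm}[\cite{kra}]\label{kra}
Let $\beta$ be a shape. There is an explicit bijection $(T,F)\mapsto H$, where $T$ is a tableau of shape $\beta$ and $F,H$ are fillings of $\beta$ with nonnegative integers, such that
$$
\sum_{(r,s)\in\beta}(T_{r,s}-r)+\sum_{(r,s)\in\beta}(k+s-r)F_{r,s}=\sum_{(r,s)\in\beta}h_{r,s}H_{r,s}.
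$$
\end{thm}

\begin{thm}\label{forbid}
For every shape $\al$ there is an explicit size-preserving bijection between
\begin{enumerate}
\item[\rm(a)] the tuples whose $j$-ranks are all at least $1-(\al_{j-1}-\al_j)$, for $2\le j\le k$, and
\item[\rm(b)] the tuples $\bmu$ in which $\mu^{(j)}$ has no part equal to $\al_i-\al_j+j-i$, for $1\le i<j\le k$.
\end{enumerate}
Consequently the words $v\in W$ with $e_j(v)\le\al_{j-1}-\al_j$ for all $j$ form a Mahonian pair with the words $w\in W'$ such that $I(w)$ is as in {\rm(b)}. The common generating function is
$$
\frac{1}{(q;q)_\infty^{k-1}}\prod_{1\le i<j\le k}\big(1-q^{\al_i-\al_j+j-i}\big).
$$
\end{thm}
\begin{proof}
By Theorem~\ref{main}, $\Theta$ maps the set (a) onto the tuples with $\sigma_j(\bmu)\le\al_{j-1}-\al_j$ for all $j$. Conjugating, these inequalities become
\begin{equation}\label{rpp}
\nu^{(j)}_{p+\al_{j-1}-\al_j}\le\nu^{(j-1)}_p\qquad(p\ge1).
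\end{equation}
By induction they force $l(\nu^{(j)})\le\al_1-\al_j$. Let $\beta$ be the shape whose row $r=k+1-j$ has length $\al_1-\al_j$. Pad $\nu^{(j)}$ with zeros to this length, write it in row $r$ in increasing order, and add $r$ to each entry. The entries are at most $k$ because the parts are small, and~\eqref{rpp} says that the columns strictly increase. So the allowed choices of small parts correspond bijectively to the tableaux $T$ of shape $\beta$, and their total size is $\sum(T_{r,s}-r)$.

Put $\ell_j=\al_1-\al_j+j-1$. Along row $r$, the numbers $k+s-r$ are $j,j+1,\ldots,\ell_j$. The hook lengths in that row are $1,\ldots,\ell_j$ with the values $\ell_j-\ell_i=\al_i-\al_j+j-i$ for $i<j$ omitted \cite[Section I.1, Example 1]{mcd}. Let row $r$ of $F$ record the multiplicities of $j,\ldots,\ell_j$ in $\mu^{(j)}$, and apply Theorem~\ref{kra}. Now replace the parts of $\mu^{(j)}$ which are at most $\ell_j$ by $H_{r,s}$ parts equal to $h_{r,s}$ for each $s$. This is a size-preserving bijection onto the set (b). The remaining claims follow from Lemma~\ref{stable} and Theorem~\ref{ranks}.
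\end{proof}

Taking $k=2$ and $\al=(\ell,0)$ recovers the identity proved bijectively in~\cite{csv,ces}.

\section{Remarks and open problems}

\subsection{Two letters}

When $k=2$ there are no swaps, and $\delta=1$ in Lemma~\ref{tau} exactly when $w$ begins with $1$. So $d(\tilde\bmu)=d(\bla)-1$ if $v$ begins with $2$, and $d(\tilde\bmu)=d(\bla)$ otherwise. By~\eqref{coords}, this says that $\Theta$ preserves the height of the largest $i\times(i+1)$ rectangle in a partition. It also preserves the number of parts. For all $\ell\ge0$ at once, it sends the partitions with ranks at least $1-\ell$ onto those with at most $\ell$ ones.

The Greene--Kleitman construction~\cite{gk} appears as the insertion step. Pair the ones and twos of $y$ as left and right parentheses. If $f=0$, then $z$ is obtained by changing the unpaired twos of $y$ to ones, $g_{1,2}$ is the number of unpaired ones of $y$, and $v=z\,2^{g_{1,2}}1$ when $x\ne\ep$. Write $y=y^-1$, and let $y^*$ be the word opposite $y^-$ on its symmetric chain. Then $v$ is the image of $y^*121$ under the map $GK$ of \cite[Section 5]{ss}. So the two constructions differ only in how a partition without ones is encoded as a word.

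\subsection{Foata's map}

Our ranks are defined recursively, and they describe the image of the ballot sequences under $\Phi$. For $k\ge3$ this map is not $\phi$. Is there a comparable description of the image under $\phi$ itself? It would also be desirable to define the ranks without recursion.

\subsection{Further bounds}

The bijection in~\cite{ces}, which acts on the partitions that violate the rank condition, can be restricted to a rectangle. We have no such refinement of $\Theta$, which controls the number of parts of the last component but not its largest part. Also, all of our rank conditions are one-sided. The full Andrews--Bressoud theorem bounds the ranks on both sides and contains the Rogers--Ramanujan identities. We do not know whether it has an analogue for the ranks of Section~\ref{bs}.

\end{document}
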